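# Estimating the Buffer Distance in a Functional Linear Cox Model under Unmeasured Spatial Confounding at Every Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

Studies of neighborhood environments ask how far from a residence an exposure still affects health. Existing methods for selecting this buffer distance locate the end of an association, which an unmeasured spatial confounder can extend indefinitely. We study a functional linear Cox model in which all participants share one exposure map and the confounder may be correlated with the exposure at every spatial scale. We prove that the buffer distance is nevertheless identified, and that it can be estimated at the same minimax rate as without confounding. The rate holds above an explicit smoothness threshold for the exposure–confounder cross-covariance, below which identification fails. The size of the effect is harder to learn. For a buffer of radius $R$, confounding caps the minimax exponent for the effect at distance $s$ at $\pi^{-1}\arcsin(s^2/R^2)$. For an effect of smoothness $r$, the cumulative effect has minimax rate $(\log\log n/\log n)^{1+r/2}$.

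*Keywords: Functional linear Cox regression model; buffer distance; spatial confounding; negative control; analytic continuation; minimax rate.*

## 1 Introduction

Environmental exposures are usually summarized over a disc around each participant's home, and the appropriate radius is seldom known (Kwan, 2012). The radius matters for policy because it describes how close a park, a road or a store must be to change a resident's health. This is a causal question. Income, air quality and access to care also vary over space and are correlated with the exposure. If one of them is unmeasured, exposure far from the home predicts health even where it has no effect.

Several methods estimate the distance at which an association ends. Baek et al. (2016) applied distributed lag models to concentric rings. Hall and Hooker (2016), Lin et al. (2017) and Guan, Lin and Cao (2020) estimated the support of a coefficient function in functional linear regression. Lee et al. (2024), the starting point of this paper, developed domain selection for the functional Cox model and then estimated the cumulative effect over the selected buffer. A causal reading of these estimates requires that there be no unmeasured confounding.

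The literature on spatial confounding mainly concerns the effect of exposure at the participant's own location. One line of work relies on fine-scale variation in exposure being unconfounded (Paciorek, 2010; Dupont et al., 2022; Guan et al., 2023). Datta and Stein (2025) and Huang (2026) study the limits of that approach. Another line obtains identification from a parametric model for the exposure and the confounder (Schnell and Papadogeorgou, 2020; Tang et al., 2026). Closest to our problem, Papadogeorgou and Samanta (2023) showed that confounding and effects at a distance can be mistaken for each other, and separated them within a parametric model with a specified neighborhood.

In this paper, the neighborhood is unknown, the effect and the confounding are both nonparametric, and no scale is assumed to be unconfounded. Identification comes from the finiteness of the buffer. Under the usual geostatistical models, the association created by a confounder is analytic in distance away from the home, whereas an effect that stops at a finite distance is not. We obtain four results.

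1. The buffer distance and the shape of the effect are identified, provided the exposure covariance is not analytic at lag zero.
2. The buffer distance is estimable at the unconfounded minimax rate, by an estimator that is also a finite-sample lower confidence bound.
3. The effect at a given distance is estimable at a polynomial rate, whose exponent we determine.
4. The cumulative effect is estimable only at a logarithmic rate, which we determine up to constants.

To our knowledge, these are the first nonparametric identification and minimax results for the range of a spatial effect under confounding at every scale.

Several ingredients are borrowed. Exposure outside the buffer serves as a negative control, as future exposure does in Flanders et al. (2011). Recovering a linear predictor through an unknown link from Gaussian covariates goes back to Brillinger (1982). Our edge statistics are related to the probe functionals of Goldenshluger et al. (2006), and Lundborg et al. (2022) inverted tests to bound a truncation point. Power laws for noisy analytic continuation are classical (see Demanet and Townsend, 2019; Trefethen, 2020), and an arcsine exponent appears in the extrapolation of completely monotone functions (Brown and Grabovsky, 2024).

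Section 2 recalls the motivating study. Section 3 gives the model, the estimators and the theorems, and Section 4 evaluates the rates for that study. Section 5 discusses limitations. All proofs are in the Supplementary Materials below.

## 2 Motivating Example

Lee et al. (2024) related greenness to incident depression among 35,283 women in the Nurses' Health Study. They selected a buffer distance of 510m and reported a cumulative hazard ratio of 0.946 per 0.1 unit of the vegetation index within it.

Residents choose their region, their neighborhood and their street, and unmeasured affluence may be related to greenness at each of these levels. It is therefore hard to name a scale at which greenness is unconfounded. We ask which summaries of such a study can still be learned.

## 3 Methods

### 3.1 Functional linear Cox regression model with a spatial confounder

Participants live at fixed locations $x_1,\dots,x_n\in\mathbb R^2$. The exposure at $x$ is $\xi(X(x))$. Here $\xi$ is increasing, and $X$ is a centered, stationary, isotropic Gaussian field with continuous paths and covariance $\Gamma$, with $\Gamma(0)=1$. The transformation $\xi$ accommodates bounded or skewed exposures.

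Given $X$ and unmeasured confounders $U_1,\dots,U_n$, event times are independent with hazards

$$
\lambda_i(t)=\lambda_{0i}(t)e^{G_i},\qquad G_i=\int K(x)\,\xi(X(x_i+x))\,dx+U_i. \tag{1}
$$

The effect kernel $K$ is radial, and we write $K(s)$ for its value at $|x|=s$. In terms of ring averages of exposure, the coefficient function is $\beta(s)=2\pi sK(s)$. The **buffer distance** $R$ is the smallest radius outside which $K=0$ almost everywhere.

The baseline hazards $\lambda_{0i}$ and the censoring times $C_i$ are treated as fixed and unknown. By conditioning, this covers any covariates, frailties and censoring that are independent of $(X,U_1,\dots,U_n)$. We observe the exposure map, the follow-up times and the event indicators $\Delta_i$. Put

$$
\Xi_i=\int_0^{C_i}\lambda_{0i}(t)\,dt,\qquad P_i(y)=1-\exp(-\Xi_ie^y).
$$

Given the fields, the $\Delta_i$ are independent with means $P_i(G_i)$, and $0\le P_i'\le 1$.

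We measure the size of the effect by the **marginal effect kernel**

$$
b(x)=K(x)\,\frac1n\sum_{i=1}^nP_i'(G_i)\,\xi'(X(x_i+x)). \tag{2}
$$

Adding $\epsilon g$ to the field $X$ around each participant changes the cohort's average probability of an observed event by $\epsilon\int bg+o(\epsilon)$. When $\xi$ is the identity, $b$ is a positive multiple of $K$. The **cumulative effect** is $\Theta=\int b$.

### 3.2 Smoothness of the confounding

Confounding is described by the cross-covariances $c_i(x)=\operatorname{Cov}\{U_i,X(x_i+x)\}$. Fix constants $B\ge1$ and $R_0\in(0,1)$, and let $C^\sigma$ denote a Hölder space. We consider two classes.

- **(M)** $c_i(x)=\int_{[0,\infty)} e^{-t|x|^2}\nu_i(dt)$ for a signed measure $\nu_i$ of total variation at most $B$.
- **(S$_\sigma$)** The $C^\sigma$ norm of $c_i$ on $\{R_0/2\le|x|\le3\}$ is at most $B$.

Class (M) is what we mean by confounding at every scale. Suppose $X=\sum_jX_j$ is a sum of independent layers with covariances $\mu_je^{-t_j|x|^2}$. Let $U_i=\sum_ja_{ij}X_j(x_i)+V_i$, with $V_i$ independent of the layers. The loadings $a_{ij}$ may have any sign at each scale and may differ between participants. By the Cauchy–Schwarz inequality, the total variation of $\nu_i$ is at most the standard deviation of $U_i$.

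Every continuous isotropic covariance that is valid in all dimensions is a positive mixture of the functions $e^{-t|x|^2}$ (Schoenberg, 1938). Hence (M) includes the multivariate Matérn model and coregionalization models with Matérn, powered exponential or Cauchy components. It also includes $U_i=aX(x_i)$, so an effect of exposure exactly at the home cannot be identified in this class.

Class (S$_\sigma$) is much larger. It contains (M) after a change of $B$, allows anisotropy, and imposes no smoothness at lag zero. Neither class restricts the dependence among the $U_i$.

### 3.3 Estimation algorithm

Suppose $X$ has a spectral density $f=\hat\Gamma$ of order $(1+|\omega|^2)^{-m}$. The field is then ergodic, so the map determines $\xi$ and $f$, and we treat both as known. For $\psi\in C_c^\infty(\mathbb R^2)$, define $\varphi$ by $\hat\varphi=\hat\psi/f$ and set

$$
W_i(\psi)=\int\varphi(x)X(x_i+x)\,dx,\qquad S(\psi)=\frac1n\sum_{i=1}^n\Delta_iW_i(\psi).
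$$

For radial $\psi$, $W_i(\psi)$ is a weighted integral of ring averages of $X$. Lemma 1 shows that $S(\psi)$ estimates $\int b\psi+\langle k,\psi\rangle$, where the **confounding kernel** $k$ is the distribution

$$
k=\frac1n\sum_{i=1}^nP_i'(G_i)k_i,\qquad \hat k_i=\hat c_i/f.
$$

For a smooth profile $v$ supported in $[0,4]$, we use the ring functions

$$
\psi^v_{a,h}(x)=\frac{v\{(|x|-a)/h\}}{2\pi h|x|}.
$$

They satisfy $\int g\psi^v_{a,h}=\int\bar g(a+hu)v(u)\,du$, where $\bar g(s)$ is the mean of $g$ over the circle of radius $s$.

**The buffer distance.** Fix $\gamma>0$, a level $\epsilon\in(0,1)$, an integer $l_*$ and a constant $A_1$.

*Step 1.* Choose a smooth $v_0$ supported in $[0,1]\cup[3,4]$. On $[0,1]$ it is nonnegative with integral one. On $[3,4]$ it is chosen so that $\int u^jv_0(u)\,du=0$ for $0\le j\le\lceil\gamma\rceil$.

*Step 2.* Reject a candidate radius $z\in[R_0,1]$ if, for some $h=2^{-l}$ with $l\ge2$ and some $a\in h\mathbb Z\cap[z,1]$,

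$$
|S(\psi^{v_0}_{a,h})|>A_1h^\gamma+\tau_{l,\lfloor(a-z)/h\rfloor},\qquad
\tau_{l,j}=\frac{2A_1(1+|l-l_*|)(1+j)}{\sqrt{\epsilon n}\;h^{m+1/2}}. \tag{3}
$$

*Step 3.* Let $\hat R$ be the infimum of the radii that are not rejected, or 1 if all are rejected.

The vanishing moments remove the smooth confounding kernel. When $R$ lies between the two lobes of $v_0$, only the positive lobe meets the effect, so the effect cannot cancel.

**The size of the effect.** Suppose $R\le\bar R$ for a given $\bar R\in(0,1]$. Put $q=\lfloor m\rfloor+1$. Let $\mathcal K$ be the set of functions holomorphic on $\operatorname{Re}w>0$ and real on $(0,\infty)$ that satisfy

$$
|F(w)|\le A_0(1+|w|)^q(1+1/\operatorname{Re}w)^{2q}.
$$

Choose an integer $N$ and a smooth $v_1$ supported in $[0,1]$, with integral one and vanishing moments of orders $1,\dots,N$.

*Step 4.* With $h=n^{-1/(2N+2m+2)}$ and $s_j=\bar R+jh$, fit the confounding kernel outside the buffer:

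$$
\hat F\in\arg\min_{F\in\mathcal K}\ \sup_{j\ge0}\frac{|S(\psi^{v_1}_{s_j,h})-F(s_j^2)|}{(1+s_j^2)^{q+1}}.
$$

*Step 5.* For $0<s<\bar R$ and a bandwidth $h'$, set $\hat b(s)=S(\psi^{v_1}_{s,h'})-\hat F(s^2)$.

*Step 6.* Choose a smooth radial $\Omega$ that is zero for $|x|\le1$ and one for $|x|\ge2$, with $1-\Omega$ orthogonal to polynomials of degree at most $N$. Let $\Omega_\rho$ be $\Omega(x/\rho)$ times a fixed smooth radial cutoff that is one for $|x|\le1$ and zero for $|x|\ge2$. Set

$$
\hat\Theta=S(\Omega_\rho)-\int\hat F(|x|^2)\Omega_\rho(x)\,dx.
$$

### 3.4 Assumptions and asymptotic results

We write $a_n\lesssim b_n$ for an inequality up to a constant that is uniform over the model class. We make the following assumptions.

- **(A1)** $|K|\le B$ and $R\le1$. The function $\xi$ is continuously differentiable with $0<\xi'\le B$.
- **(A2)** $(X,U_1,\dots,U_n)$ is centered and jointly Gaussian, and $\operatorname{Var}U_i\le B$.
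- **(A3)** Every unit disc contains at most $B$ residences.
- **(A4)** At least $n/B$ of the $\Xi_i$ lie in $[1/B,B]$.
- **(A5)** For some $m>1$, $f(\omega)\asymp(1+|\omega|)^{-2m}$, and $|\partial^jf(\omega)|\lesssim_j(1+|\omega|)^{-2m-|j|}$ for every multi-index $j$.

The Matérn density $f\propto(\kappa^2+|\omega|^2)^{-m}$, which has smoothness parameter $m-1$, satisfies (A5). A rate for $R$ also requires that the effect not fade arbitrarily fast. For fixed $\alpha\ge0$, $\ell>0$ and $0<\delta\le R_0$, we use the edge condition

- **(E$_\alpha$)** $R\ge R_0$, and on $[R-\delta,R)$ the kernel has constant sign with $|K(s)|\ge\ell(R-s)^\alpha$.

A sequence $e_n$ is *attainable* if some estimator has error $O_p(e_n)$ uniformly over the class. It is a *lower bound* if there is $a>0$ such that, for large $n$ and any admissible locations, every estimator has error at least $ae_n$ with probability at least $1/5$ under some model in the class. It is the *minimax rate* if it is both.

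**Theorem 1 (Identification).** *Let $\Gamma$ be a positive mixture of the functions $e^{-t|x|^2}$ that is not real-analytic at the origin. Assume (A1), (A2), (M) and $\Xi_1>0$. For any $s_0>1$, the joint law of $\Delta_1$ and the ring averages of $X$ within distance $s_0$ of $x_1$ determines*

$$
b_0(x)=K(x)\,E\{P_1'(G_1)\xi'(X(x_1+x))\}.
$$

*In particular, it determines $R$. If $\xi$ is the identity, it determines $K$ up to a positive factor.*

Every Matérn covariance qualifies. The condition at the origin cannot be omitted: Section S2 gives an analytic $\Gamma$ under which every effect can be reproduced by confounding.

**Theorem 2 (Rate for the buffer distance).** *Assume (A1)–(A5) and (S$_\sigma$), and let $h_n=n^{-1/(2\alpha+2m+1)}$.*

*(a) Let $0<\gamma<\sigma-2m$ and let $A_1$ be large enough. Whenever $R\ge R_0$, we have $P(\hat R\le R)\ge1-\epsilon$ for every $n$. If also (E$_\alpha$) holds with $\alpha<\gamma$, and $l_*=\lfloor\log_2(1/h_n)\rfloor$, then for some constant $A_\epsilon$ and all large $n$,*

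$$
P(R-A_\epsilon h_n\le\hat R\le R)\ge1-3\epsilon.
$$

*With $l_*=0$, the same holds for every $\alpha<\gamma$ with $h_n$ replaced by $(\log^2n/n)^{1/(2\alpha+2m+1)}$.*

*In (b) and (c), let $\xi$ be the identity and let $B$ be large enough.*

*(b) Under (E$_\alpha$), $h_n$ is a lower bound even if the baseline hazards are known and it is known that $U_i=0$.*

*(c) If $\sigma<\alpha+2m$, there are two models satisfying (E$_\alpha$) that have different buffer distances and the same distribution of the data for every $n$.*

Thus, apart from the boundary case $\sigma=\alpha+2m$, confounding either destroys identification of $R$ or leaves its optimal rate unchanged. Under (M), the rate is always unchanged.

For the remaining results we assume

- **(A6)** $\xi$ is the identity, $f$ is Matérn, (M) holds, $R\le\bar R$, and $\|K\|_{C^r(\mathbb R^2)}\le B$ for some $r>0$.

**Theorem 3 (Effect at a given distance).** *Assume (A1)–(A6). For $0<s<\bar R$, put*

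$$
\zeta(s)=\min\left\{\frac{r}{2r+2m+1},\ \frac1\pi\arcsin\frac{s^2}{\bar R^2}\right\}.
$$

*For every $\eta>0$, the rate $n^{-\zeta(s)+\eta}$ is attainable for $b(s)$, and $n^{-\zeta(s)-\eta}$ is a lower bound.*

The first term in $\zeta(s)$ is the exponent without confounding. The second is the limit imposed by confounding, and it tends to zero near the home.

**Theorem 4 (Cumulative effect).** *Under (A1)–(A6), the minimax rate for $\Theta$ is*

$$
\left(\frac{\log\log n}{\log n}\right)^{1+r/2}.
$$

Without confounding, Lemma 1 shows that $\Theta$ is estimable at rate $n^{-1/2}$, using any fixed $\psi$ equal to one on the unit disc.

### 3.5 Choice of tuning parameters

The constants $A_0$ and $A_1$ come from Lemmas 1 and 3 and depend only on the model class and the chosen profiles. Theorems 3 and 4 use $N>\max(r,m+1)$, taken larger as $\eta$ decreases. They also use $h'=n^{-1/(2r+2m+1)}$, and $\rho^2=A\log\log n/\log n$ with $A$ large.

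The exponent in Theorem 3 is best when $\bar R=R$. Under (E$_\alpha$), this exponent is attainable without knowing $R$. Fix a fine finite grid in $[R_0,1]$, and let $\bar R$ be the second grid point above $\hat R$, or 1 if there is none. Theorem 2 places this point just above $R$. The error bounds hold simultaneously over the grid, and $\zeta$ is continuous in $\bar R$.

## 4 Implications for the Case Study

We do not reanalyze the data. To illustrate the theorems, take $R=\bar R=510$m, an exponential covariance ($m=3/2$), and $r=\alpha=2$.

| Target | Without confounding | With confounding at every scale |
|---|---|---|
| Buffer distance | $n^{-0.125}$ | $n^{-0.125}$ |
| Effect at 450m | $n^{-0.250}$ | $n^{-0.250}$ |
| Effect at 270m | $n^{-0.250}$ | $n^{-0.090}$ |
| Effect at 90m | $n^{-0.250}$ | $n^{-0.010}$ |
| Cumulative effect | $n^{-0.500}$ | $(\log\log n/\log n)^2$ |

These are asymptotic rates, with factors $n^{o(1)}$ omitted in the three middle rows. The distance at which the effect ends, and the effect just inside that distance, are the quantities most robust to confounding. The cumulative effect is the least robust.

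## 5 Discussion

A finite buffer is itself an identifying assumption. Outside the buffer, all association is due to confounding, and under (M) that association determines the confounding inside.

The results have limitations. The exposure is a pointwise transformation of a Gaussian field and is observed on the whole plane. The density of residences is bounded, and censoring is independent of the fields. A confounder whose cross-covariance has its own sharp edge, such as an omitted exposure acting through another buffer, can be mistaken for the effect, as Theorem 2(c) shows. Theorem 3 determines the exponent but not the logarithmic factors. The estimators were constructed to attain the rates, and we have not evaluated their finite-sample accuracy.

## Supplementary Materials

### S1 Preliminary lemmas

Assumptions (A1)–(A5) hold throughout this section, and $H^j$ denotes the Sobolev space on $\mathbb R^2$.

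**Lemma 1.** *Let $\psi\in C_c^\infty$ be supported in $|x|\le\varrho$, with $\varrho\ge1$. Then $S(\psi)=\int b\psi+\langle k,\psi\rangle+Z(\psi)$, where*

$$
\{EZ(\psi)^2\}^{1/2}\lesssim n^{-1/2}\varrho\,\|\psi\|_{L^2}^{1-m/q}\|\psi\|_{H^q}^{m/q}.
$$

*In particular, for a fixed profile $v$, $h\le1$ and $a$ bounded away from zero,*

$$
EZ(\psi^v_{a,h})^2\lesssim(1+a)^2h^{-2m-1}/n. \tag{4}
$$

*Proof.* Write $W_i=W_i(\psi)$, and let $Q^2$ be the largest eigenvalue of the covariance matrix of $(W_i)$. For a unit vector $(a_i)$, put $g=\sum_ia_i\psi(\cdot-x_i)$. Then

$$
\operatorname{Var}\Big(\sum_ia_iW_i\Big)=(2\pi)^{-2}\int|\hat g|^2/f\asymp\|g\|_{H^m}^2.
$$

By (A3), each point lies in $O(\varrho^2)$ of the translated supports. Hence $\|g\|_{H^j}\lesssim\varrho\|\psi\|_{H^j}$ for $j=0$ and $j=q$. Interpolation gives $Q\lesssim\varrho\|\psi\|_{L^2}^{1-m/q}\|\psi\|_{H^q}^{m/q}$. It remains to show that $EZ^2\lesssim Q^2/n$.

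Let $\mathfrak h$ be the Gaussian Hilbert space spanned by $X$ and the $U_i$, with covariance as inner product $(\cdot,\cdot)$. We write $[Y]$ for a variable regarded as an element of $\mathfrak h$. The Malliavin derivative of $G_i$ is

$$
DG_i=\int K(x)\xi'(X(x_i+x))\,[X(x_i+x)]\,dx+[U_i],
$$

so $\|DG_i\|\lesssim1$. Since $\varphi*\Gamma=\psi$,

$$
(DG_i,[W_i])=\int K(x)\xi'(X(x_i+x))\psi(x)\,dx+\langle k_i,\psi\rangle.
$$

Evaluating $P_i$ and $P_i'$ at $G_i$, we obtain

$$
nZ=\sum_i(\Delta_i-P_i)W_i+\sum_i\{P_iW_i-P_i'\,(DG_i,[W_i])\}.
$$

The first sum has conditionally independent centered terms, so its second moment is at most $nQ^2$. The second sum is the divergence of $u=\sum_iP_i[W_i]$. By the Skorokhod isometry (Nualart, 2006, Proposition 1.3.1), its second moment is

$$
E\|u\|^2+E\sum_{i,j}P_i'P_j'\,(DG_i,[W_j])(DG_j,[W_i]).
$$

Here $\|u\|^2\le nQ^2$. The double sum is at most

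$$
\sum_{i,j}(DG_i,[W_j])^2\le Q^2\sum_i\|DG_i\|^2\lesssim nQ^2.
$$

Finally, (4) follows from $\|\psi^v_{a,h}\|_{H^j}\lesssim h^{-j-1/2}$. ∎

**Lemma 2.** *For each $\epsilon>0$ there is $p_0>0$ such that, with probability at least $1-\epsilon$, the factor multiplying $K(x)$ in (2) is at least $p_0$ for all $|x|\le1$.*

*Proof.* The variables $Y_i=|G_i|+\max_{|x|\le1}|X(x_i+x)|$ have uniformly bounded means. Apply Markov's inequality to each $Y_i$, and then to the number of indices in (A4) with $Y_i>A$. For $A$ large, with probability at least $1-\epsilon$, at least half of those indices have $Y_i\le A$. For each such index, $P_i'(G_i)\xi'(X(x_i+x))$ is bounded below by a positive constant. All other terms are nonnegative. ∎

**Lemma 3.** *(a) Under (S$_\sigma$) with $0<\gamma<\sigma-2m$, we have $|\langle k,\psi^{v_0}_{a,h}\rangle|\lesssim h^\gamma$ for $a\in[R_0,1]$ and $h\le1/4$.*

*(b) Under (M), with $f$ Matérn and $A_0$ large enough, $k(x)=F_0(|x|^2)$ on $x\ne0$ for some random $F_0\in\mathcal K$.*

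*Proof.* Since $0\le P_i'\le1$, it suffices to treat each $k_i$.

(a) By (A5), $1/f$ is a symbol of order $2m$. We use two standard facts. A Fourier multiplier with a symbol of order $d$ maps the Hölder–Zygmund space $C_*^t$ boundedly into $C_*^{t-d}$ for every real $t$ (Bahouri et al., 2011, Proposition 2.78). Its kernel is smooth away from zero and decays rapidly with all its derivatives (Stein, 1993, Chapter VI, §4).

Write $c_i=\chi c_i+(1-\chi)c_i$, where $\chi$ is smooth, supported in the annulus of (S$_\sigma$), and equal to one near $\{R_0\le|x|\le2\}$. Apply the first fact to $\chi c_i$, and the second to $(1-\chi)c_i$, which is bounded by (A2). This shows that $k_i$ has bounded $C^\gamma$ norm on $\{R_0\le|x|\le2\}$. A Taylor expansion of $\bar k_i$ and the vanishing moments of $v_0$ give the claim.

(b) Put $\theta=q-m>0$. Up to a constant, $k_i=(\kappa^2-\nabla^2)^q(\kappa^2-\nabla^2)^{-\theta}c_i$. The negative power is the integral of the heat operators $e^{u\nabla^2}$ against a finite measure proportional to $u^{\theta-1}e^{-\kappa^2u}du$. Moreover,

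$$
e^{u\nabla^2}e^{-t|x|^2}=(1+4tu)^{-1}\exp\{-t|x|^2/(1+4tu)\}.
$$

Thus $(\kappa^2-\nabla^2)^{-\theta}c_i=L(|x|^2)$, where $L$ is the Laplace transform of a measure of bounded total variation. So $L$ is holomorphic and bounded on $\operatorname{Re}w>0$, and Cauchy's estimate gives $|L^{(j)}(w)|\lesssim(\operatorname{Re}w)^{-j}$. In the variable $w=|x|^2$, the Laplacian is $4w\partial_w^2+4\partial_w$. Applying $(\kappa^2-\nabla^2)^q$ gives the bound that defines $\mathcal K$. ∎

For all lower bounds we take $\xi$ to be the identity, $\lambda_{0i}=1$ and $C_i=1$.

**Lemma 4.** *(a) Consider two models whose predictors $G_i$ and $G_i'$ are linear functionals of $X$ with $\operatorname{Var}(G_i-G_i')\le1/(2n)$. Suppose the target is a constant in the first model, and in the second differs from that constant by at least $2e$ with probability at least $0.9$. Then every estimator has error at least $e$ with probability at least $1/5$ in one of the two models.*

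*(b) Fix $s>0$ and a bounded, compactly supported $v$ with $\int u^jv(u)\,du=0$ for $0\le j<q$. Let $M(x)=v\{(|x|-s)/h\}/|x|$. Then $\operatorname{Var}(\int MX)\lesssim h^{2m+1}$ as $h\to0$.*

*Proof.* (a) Given $X$, the uncensored times are independent exponentials. With $d_i=G_i'-G_i$, the Kullback–Leibler divergence between the two laws of the data is at most

$$
\sum_iE(e^{d_i}-1-d_i)\le n(e^{1/(4n)}-1)\le1/2.
$$

By Pinsker's inequality, the total variation distance is at most $1/2$. The two error probabilities therefore sum to at least $1-0.5-0.1$.

(b) At frequency $|\omega|=y$, we have $\hat M(y)=2\pi\int v\{(t-s)/h\}J_0(yt)\,dt$. Every derivative of the Bessel function $J_0$ is $O\{(1+y)^{-1/2}\}$. A Taylor expansion in $t$ gives $|\hat M(y)|\lesssim h(hy)^q(1+y)^{-1/2}$. Frequencies $y\le1/h$ thus contribute $O(h^{2m+1})$ to $\int|\hat M|^2f$. The remaining frequencies contribute $O(h^{2m}\|M\|_{L^2}^2)=O(h^{2m+1})$. ∎

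### S2 Proof of Theorem 1

Gaussian integration by parts gives

$$
\operatorname{Cov}\{\Delta_1,X(x_1+x)\}=(b_0*\Gamma)(x)+E\{P_1'(G_1)\}\,c_1(x).
$$

The law of $(X,U_1)$ is invariant under rotations about $x_1$. Hence $b_0$ and this covariance are radial, and the ring averages determine the covariance for $|x|<s_0$.

Suppose two models give the same law, and let $M$ be the difference of their kernels $b_0$. Then $M$ is real, radial, bounded and supported in the unit disc. For a finite signed measure $\nu$,

$$
(M*\Gamma)(x)=\int e^{-t|x|^2}\nu(dt),\qquad |x|<s_0.
$$

Both sides are real-analytic on $|x|>1$, so the identity holds on all of $\mathbb R^2$.

Write $\Gamma(x)=\int e^{-t|x|^2}\mu(dt)$. Letting $|x|\to\infty$ shows that the atoms at $t=0$ contribute equally to the two sides, so we may remove them. Taking Fourier transforms gives, for $y>0$,

$$
\hat M(y)f_\mu(y)=f_\nu(y),\qquad f_\nu(y)=\int\frac\pi te^{-y^2/(4t)}\nu(dt),
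$$

with $f_\mu$ defined in the same way. Both $f_\mu$ and $f_\nu$ are holomorphic for $|\arg y|<\pi/4$, where they are $O(1/\operatorname{Re}y^2)$. The identity extends to this sector.

Assume $M\ne0$. The function $\hat M(y)=\int M(x)e^{-iyx^{(1)}}dx$, where $x^{(1)}$ is the first coordinate, is even and entire of exponential type. It is real and bounded on the real line. Let $\tau=\limsup_{t\to\infty}t^{-1}\log|\hat M(it)|$. If $\tau\le0$, then $\hat M$ is bounded by the Phragmén–Lindelöf principle. It is then constant, and hence zero by the Riemann–Lebesgue lemma. So $\tau>0$.

The Ahlfors–Heins theorem (Boas, 1954, §7.2) states that a nonzero entire function of exponential type that is bounded on the real line satisfies

$$
t^{-1}\log|\hat M(te^{i\theta})|\to\tau\sin\theta
$$

for almost every $\theta\in(0,\pi)$. Choose such a $\theta<\pi/4$. Then $|f_\mu(y)|\lesssim e^{-a|y|}$ for some $a>0$ on the rays $\arg y=\pm\theta$, $|y|\ge1$.

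The function $f_\mu(y)e^{ay}$ is of exponential type in the truncated sector between these rays and is bounded on its boundary. By Phragmén–Lindelöf it is bounded inside. The spectral density therefore decays exponentially, so $\Gamma$ is real-analytic at the origin, a contradiction. Hence $M=0$. The factor multiplying $K$ in $b_0$ is positive, and is constant when $\xi$ is the identity. This gives the remaining claims. ∎

*Failure for an analytic covariance.* Let $\xi$ be the identity and $f(\omega)\propto e^{-2|\omega|}$. For $|\arg z|<\pi/4$ and $y>0$,

$$
e^{-zy}=\int_0^\infty z(4\pi u^3)^{-1/2}e^{-z^2/(4u)}e^{-uy^2}du.
$$

Taking $z=2$ shows that $\Gamma$ is a positive Gaussian mixture. Now take $z=2+ix^{(1)}$ and integrate against $K(x)$. Since $\operatorname{Re}z^2\ge3$, this shows that $K*\Gamma$ is a signed Gaussian mixture of total variation $\lesssim\int u^{-5/2}e^{-3/(4u)}du<\infty$. So $U_i=(K*X)(x_i)$ satisfies (M) for a suitable constant. An effect $K$ with no confounding cannot be distinguished from this confounder with no effect.

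### S3 Proof of Theorem 2

**(a)** Choose $A_1$ so that, for all windows in Step 2,

$$
|\langle k,\psi^{v_0}_{a,h}\rangle|\le A_1h^\gamma,\qquad EZ(\psi^{v_0}_{a,h})^2\le A_1^2h^{-2m-1}/n.
$$

If $a\ge R$, then $\int b\psi^{v_0}_{a,h}=0$. By Chebyshev's inequality, the candidate $z=R$ is rejected with probability at most

$$
\frac\epsilon4\sum_{l\in\mathbb Z}(1+|l-l_*|)^{-2}\sum_{j\ge0}(1+j)^{-2}<\epsilon.
$$

This proves the confidence statement.

Now assume (E$_\alpha$). For each $h=2^{-l}$, let $a_l$ be the multiple of $h$ in $(R-3h,R-2h]$. By the same summation and Lemma 2, the following two events hold together with probability at least $1-2\epsilon$: the event of Lemma 2, and the event that $|Z(\psi^{v_0}_{a_l,h})|\le\tau_{l,0}$ for all $l$ with $a_l\ge R_0$. We work on their intersection.

Fix $h_0\le\min(\delta/3,1/4)$ with $4A_1h_0^{\gamma-\alpha}\le p_0\ell$. Given $z\in[R_0,R)$, let $h=2^{-l}$ be the largest dyadic number not exceeding $\min\{h_0,(R-z)/3\}$. Then $a_l\ge z$ and $(a_l-z)/h\le j_0:=\lceil2/h_0\rceil$.

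The inner lobe of this window lies in $[R-\delta,R-h]$, and the outer lobe lies beyond $R$. Hence $|\int b\psi^{v_0}_{a_l,h}|\ge p_0\ell h^\alpha$, and

$$
|S(\psi^{v_0}_{a_l,h})|\ge p_0\ell h^\alpha-A_1h^\gamma-\tau_{l,0}.
$$

By (3), $z$ is rejected if $p_0\ell h^\alpha>4\tau_{l,j_0}$. This condition has the form

$$
(h/h_n)^{\alpha+m+1/2}>A(1+|l-l_*|),
$$

with $A$ depending on $\epsilon$ and the class.

For $l_*=\lfloor\log_2(1/h_n)\rfloor$, it holds whenever $h/h_n$ exceeds a constant. For $l_*=0$, it holds whenever $h$ exceeds a constant multiple of $(\log^2n/n)^{1/(2\alpha+2m+1)}$. Since $h\ge\min\{h_0/2,(R-z)/6\}$, for large $n$ every $z$ below the stated lower limit is rejected.

**(b)** Fix $R\in(R_0,1)$, and let $K(s)=3\ell(R-s)^\alpha$ for $s<R$. Choose $u_0\ge1$ with $(1+1/u_0)^\alpha\le2$, and put $g_1=2\ell(1+u_0)^\alpha\mathbf 1_{[-u_0,1)}$.

For $u_1>u_0$, let $g_2$ be supported on $[-2u_1,-u_1]$, polynomial of degree below $q$ there, and have the same moments of orders below $q$ as $g_1$. Rescaling to $[-2,-1]$ shows that $\|g_2\|_\infty=O(1/u_1)$. Fix $u_1$ so that $\|g_2\|_\infty\le\ell/2$, and define

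$$
\tilde K(s)=K(s)+h^\alpha\frac Rs\,(g_1-g_2)\Big(\frac{s-R}h\Big).
$$

For small $h$, $R/s\in[1/2,2]$ on the support of the added term. Put $u=(R-s)/h$. If $-1<u\le u_0$, then $\tilde K\ge\ell h^\alpha(1+u_0)^\alpha$. If $u>u_0$, then $\tilde K\ge\ell h^\alpha(3u^\alpha-1)$. In both cases $\tilde K\ge\ell h^\alpha(1+u)^\alpha$.

Thus $\tilde K$ satisfies (E$_\alpha$) with buffer distance $R+h$. Take $U_i=0$ in both models. By Lemma 4(b), the predictors differ by a variable of variance $O(h^{2\alpha+2m+1})$. Lemma 4(a) applies when $h$ is a small multiple of $h_n$.

**(c)** Let $K_R(x)=\ell R_0^{-\alpha}(R^2-|x|^2)^\alpha\mathbf 1\{|x|<R\}$. For $R\in[R_0,1]$, these kernels satisfy (E$_\alpha$) and are bounded in $C_*^\alpha$.

As $R'\to R$, we have $K_{R'}\to K_R$ in $L^2$, hence in $C_*^{-1}$, and by interpolation in $C_*^t$ for every $t<\alpha$. Since $f$ is a symbol of order $-2m$ and $\sigma<\alpha+2m$, it follows that $(K_R-K_{R'})*\Gamma\to0$ in $C^\sigma$.

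For a fixed $R'\ne R$ close enough to $R$, the confounder $U_i=\{(K_R-K_{R'})*X\}(x_i)$ therefore satisfies (A2) and (S$_\sigma$). The model with kernel $K_{R'}$ and this confounder has the same $G_i$ as the model with kernel $K_R$ and no confounder. ∎

### S4 Upper bounds in Theorems 3 and 4

The set $\mathcal K$ is compact under locally uniform convergence. The criterion in Step 4 is almost surely finite by the bound below, and is then continuous on $\mathcal K$. A measurable minimizer therefore exists. Put $d=\hat F-F_0$ and

$$
e_n=h^N=n^{-N/(2N+2m+2)}.
$$

*Outside the buffer.* For $F\in\mathcal K$ and $s\ge\bar R$, Cauchy's estimate on $|z-s|\le s/4$ shows that each derivative of $s\mapsto F(s^2)$ is $O\{(1+s^2)^q\}$. Since $b=0$ beyond $\bar R$, Lemmas 1 and 3 give

$$
S(\psi^{v_1}_{s_j,h})=F_0(s_j^2)+O\{e_n(1+s_j^2)^q\}+Z_j.
$$

By (4),

$$
E\sum_{j\ge0}\frac{Z_j^2}{(1+s_j^2)^{2q+2}}\lesssim\frac{h^{-2m-2}}n=e_n^2.
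$$

The criterion is therefore $O_p(e_n)$ at $F_0$, and hence at $\hat F$. This bounds $d(s_j^2)$ at the grid points. Lagrange interpolation on $N$ consecutive grid points has bounded weights and remainder $O\{h^N(1+s^2)^q\}$. Consequently, for a random $T_n\ge1$ that is $O_p(1)$ uniformly over the class,

$$
|d(w)|\le T_ne_n(1+w)^{q+1}\qquad\text{for all real }w\ge\bar R^2. \tag{5}
$$

*Continuation inward.* Let $0<\theta<\bar R^2$. On $\operatorname{Re}w\ge\theta$, the holomorphic function $d(w)/(1+w)^{q+1}$ is $O(\theta^{-2q})$. In this half-plane slit along $[\bar R^2,\infty)$, the function

$$
\omega_\theta(w)=\frac2\pi\operatorname{Re}\arcsin\frac{w-\theta}{\bar R^2-\theta}
$$

is bounded and harmonic. It equals one on the slit and zero on $\operatorname{Re}w=\theta$. Apply the maximum principle to $\log|d(w)/(1+w)^{q+1}|$, which is subharmonic and bounded above. This gives the two-constants bound

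$$
|d(w)|\lesssim T_n\,\theta^{-2q}\,e_n^{\omega_\theta(w)},\qquad\theta<w<\bar R^2. \tag{6}
$$

*Theorem 3.* Since $N>r$, Lemma 1 gives

$$
\hat b(s)-b(s)=O(h'^{\,r})+O_p(h'^{\,-m-1/2}n^{-1/2})-d(s^2).
$$

The first two terms are $O_p(n^{-r/(2r+2m+1)})$. By (6), the last term has exponent $N\omega_\theta(s^2)/(2N+2m+2)$. This tends to $\pi^{-1}\arcsin(s^2/\bar R^2)$ as $N\to\infty$ and $\theta\to0$. Fix $N$ and $\theta$ so that it is within $\eta$ of the limit.

*Theorem 4.* We have

$$
\hat\Theta-\Theta=\int b(x)\{\Omega(x/\rho)-1\}\,dx+Z(\Omega_\rho)-\int d(|x|^2)\Omega_\rho(x)\,dx.
$$

A Taylor expansion of $b$ at the origin bounds the first term by $O(\rho^{r+2})$. Lemma 1 bounds the second by $O_p(\rho^{-q}n^{-1/2})$.

For the third term, take $\theta=\rho^2/2$, so that $\omega_\theta(w)\ge\rho^2/\pi$ for $\rho^2\le w<\bar R^2$. Since $N>m+1$, we have $e_n\le n^{-1/4}$. By (5) and (6), the third term is

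$$
O_p\big(\rho^{-4q}n^{-\rho^2/(4\pi)}\big)=O_p\big\{(\log n)^{2q-A/(4\pi)}\big\}.
$$

For large $A$, the total error is $O_p(\rho^{r+2})$, which is the stated rate. ∎

### S5 Lower bounds in Theorems 3 and 4

In each case the first model has $K=0$ and $U_i=0$. In the second model, Lemma 2 shows that $b=pK$ with $p\ge p_0$, with probability at least $0.9$. Below, $a$ denotes a small positive constant.

*The unconfounded exponent.* Take $U_i=0$ and $K(x)=ah^rv\{(|x|-s)/h\}/|x|$. Here $v$ is smooth, satisfies the conditions of Lemma 4(b), and has $v(0)=1$. Then $\|K\|_{C^r}\lesssim a$ and $\operatorname{Var}G_i\lesssim a^2h^{2r+2m+1}$. With $h=n^{-1/(2r+2m+1)}$, Lemma 4(a) gives the lower bound $n^{-r/(2r+2m+1)}$.

*Hiding an effect behind a confounder.* Fix $0<R_1<\bar R$. Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to one for $|x|\le R_1$ and zero for $|x|\ge\bar R$. Suppose that $g(x)=\int e^{-t|x|^2}\varpi(dt)$ satisfies

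$$
\int t^{-1}|\varpi|(dt)\lesssim1,\qquad\|g\|_{C^r}\lesssim1,\qquad\int_{|x|\ge R_1}g^2\lesssim\frac1n. \tag{7}
$$

Set $K=a\chi g$ and $U_i=-a(g*X)(x_i)$. The Matérn covariance is a positive Gaussian mixture of mass one, and

$$
e^{-t|x|^2}*e^{-t'|x|^2}=\frac\pi{t+t'}\exp\Big(-\frac{tt'|x|^2}{t+t'}\Big).
$$

So $c_i=-ag*\Gamma$ is a Gaussian mixture of total variation $O(a)$. Also $\operatorname{Var}U_i\le a^2\|g\|_{L^1}^2\lesssim a^2$. For small $a$, the model belongs to the class.

Its predictor is $G_i=-a[\{(1-\chi)g\}*X](x_i)$. Since $f$ is bounded, $\operatorname{Var}G_i\lesssim a^2/n$. By Lemma 4(a), $|g(s)|$ is a lower bound for estimating $b(s)$ when $s<R_1$, and $|\int\chi g|$ is a lower bound for estimating $\Theta$. It remains to construct $g$.

*Theorem 3.* Take $R_1\in(s,\bar R)$ and $\lambda=\pi^{-1}\log n$, and define

$$
E_\lambda(w)=\frac{\cosh(\lambda\arccos w)}{\cosh(\lambda\pi/2)}.
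$$

Because $\cosh$ is even, $E_\lambda$ is holomorphic on $\mathbb C\setminus(-\infty,-1]$. For large $n$ it has three properties.

- If $\operatorname{Re}w\ge-1/\lambda$, then $0\le\operatorname{Re}\arccos w\le\pi/2+\arcsin(1/\lambda)$, so $|E_\lambda(w)|\lesssim1$.
- If $w\ge1$, then $\arccos w$ is imaginary, so $|E_\lambda(w)|\le2n^{-1/2}$.
- If $0<w<1$, then $E_\lambda(w)\ge\frac12n^{-\arcsin(w)/\pi}$.

Put

$$
g(x)=\lambda^{-\lceil r\rceil}\,\frac{e^{-w}E_\lambda(w)}{1+w},\qquad w=|x|^2/R_1^2.
$$

By the first property, $E_\lambda(w)/(1+w)$ has bounded norm in the Hardy space $H^2$ of the right half-plane. By the Paley–Wiener theorem, it equals $\int_0^\infty e^{-tw}\phi(t)\,dt$ with $\|\phi\|_{L^2}\lesssim1$. Then $\int|\phi(t)|(1+t)^{-1}dt\lesssim1$, which is the first condition in (7).

Cauchy's estimate gives $E_\lambda^{(j)}=O(\lambda^j)$ on $[0,\infty)$, which gives the second condition. The third follows from the second property. Finally,

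$$
g(s)\gtrsim(\log n)^{-\lceil r\rceil}\,n^{-\arcsin(s^2/R_1^2)/\pi}.
$$

Taking $R_1$ close to $\bar R$ and combining with the unconfounded bound proves the theorem.

*Theorem 4.* Let $\lambda=R_1^{-2}\log n$, $J=\lfloor\log_8\lambda\rfloor$ and $\rho^2=J/\lambda$, so that $\rho^2\asymp\log\log n/\log n$. Define

$$
L(z)=\sum_{j<J}\binom{2J}{j}(1-e^{-z})^je^{-(2J-j)z}.
$$

This is a linear combination of the functions $e^{-jz}$ with $J<j\le2J$, and the absolute values of its coefficients sum to at most $8^J$. For $z\ge0$ it is a binomial probability, and $0\le L(z)\le\min(1,4^Je^{-Jz})$. For complex $|z|\le1/8$ and $J\ge2$,

$$
|1-L(z)|\le\{4(e^{1/8}-1)e^{1/8}\}^J\le1/2. \tag{8}
$$

Let $\vartheta$ be a smooth probability density supported in $[1,2]$, and set

$$
\tilde L(z)=\int L(uz)\vartheta(u)\,du,\qquad g(x)=\rho^r\tilde L(|x|^2/\rho^2).
$$

All Gaussian components of $g$ have $t\ge\lambda$, so $\int t^{-1}|\varpi|(dt)\le8^J/\lambda\le1$. This is the first condition in (7). The third follows from $0\le g(x)\le4^Je^{-\lambda|x|^2}$.

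For the second condition, the derivatives of $\tilde L$ on $[0,1/32]$ are bounded uniformly in $J$, by (8) and Cauchy's estimate. For $z\ge1/32$, integration by parts moves each factor $z\partial_z$ onto $\vartheta$. Since $0\le L\le1$, every $(z\partial_z)^j\tilde L$ is bounded uniformly in $J$. Hence $x\mapsto\tilde L(|x|^2)$ has uniformly bounded derivatives of each order, and rescaling gives $\|g\|_{C^r}\lesssim1$.

Finally, $g\ge0$ everywhere, and (8) gives $g\ge\rho^r/2$ on $|x|\le\rho/4$. Therefore $\int\chi g\gtrsim\rho^{r+2}$, which is the stated rate. ∎

## References

Baek, J., Sánchez, B. N., Berrocal, V. J. and Sanchez-Vaznaugh, E. V. (2016). Distributed lag models: examining associations between the built environment and health. *Epidemiology* 27.

Bahouri, H., Chemin, J.-Y. and Danchin, R. (2011). *Fourier Analysis and Nonlinear Partial Differential Equations*. Springer.

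Boas, R. P. (1954). *Entire Functions*. Academic Press.

Brillinger, D. R. (1982). A generalized linear model with "Gaussian" regressor variables. In *A Festschrift for Erich L. Lehmann*. Wadsworth.

Brown, H. J. and Grabovsky, Y. (2024). On feasibility of extrapolation of completely monotone functions. arXiv:2401.15178.

Datta, A. and Stein, M. L. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Demanet, L. and Townsend, A. (2019). Stable extrapolation of analytic functions. *Foundations of Computational Mathematics* 19.

Dupont, E., Wood, S. N. and Augustin, N. H. (2022). Spatial+: a novel approach to spatial confounding. *Biometrics* 78.

Flanders, W. D., Klein, M., Darrow, L. A. et al. (2011). A method for detection of residual confounding in time-series and other observational studies. *Epidemiology* 22.

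Goldenshluger, A., Tsybakov, A. and Zeevi, A. (2006). Optimal change-point estimation from indirect observations. *Annals of Statistics* 34.

Guan, T., Lin, Z. and Cao, J. (2020). Estimating truncated functional linear models with a nested group bridge approach. *Journal of Computational and Graphical Statistics* 29.

Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2023). Spectral adjustment for spatial confounding. *Biometrika* 110.

Hall, P. and Hooker, G. (2016). Truncated linear models for functional data. *Journal of the Royal Statistical Society B* 78.

Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Kwan, M.-P. (2012). The uncertain geographic context problem. *Annals of the Association of American Geographers* 102.

Lee, J., He, Z., Roscoe, C., James, P., Xu, L., Spiegelman, D., Zucker, D. and Wang, M. (2024). A penalized functional linear Cox regression model for spatially-defined environmental exposure with an estimated buffer distance. arXiv:2401.00461.

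Lin, Z., Cao, J., Wang, L. and Wang, H. (2017). Locally sparse estimator for functional linear regression models. *Journal of Computational and Graphical Statistics* 26.

Lundborg, A. R., Shah, R. D. and Peters, J. (2022). Conditional independence testing in Hilbert spaces with applications to functional data analysis. *Journal of the Royal Statistical Society B* 84.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd edn. Springer.

Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. *Statistical Science* 25.

Papadogeorgou, G. and Samanta, S. (2023). Spatial causal inference in the presence of unmeasured confounding and interference. arXiv:2303.08218.

Schnell, P. M. and Papadogeorgou, G. (2020). Mitigating unobserved spatial confounding when estimating the effect of supermarket access on cardiovascular disease deaths. *Annals of Applied Statistics* 14.

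Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. *Annals of Mathematics* 39.

Stein, E. M. (1993). *Harmonic Analysis*. Princeton University Press.

Tang, T., Li, X. and Li, B. (2026). Identifiability of treatment effects with unobserved spatially varying confounders. arXiv:2602.23291.

Trefethen, L. N. (2020). Quantifying the ill-conditioning of analytic continuation. *BIT Numerical Mathematics* 60.
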